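\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\def\<{\langle}\def\>{\rangle}
\def\E{\mathbf{E}}\def\P{\mathbf{P}}\def\Q{\mathbf{Q}_\kappa}
\def\R{\mathbb{R}}\def\G{\mathcal{G}}\def\cH{\mathcal{H}}

\begin{document}

\noindent{\LARGE\bf A Direct Construction of Immigration}

\medskip
\noindent{\LARGE\bf Superprocesses with Dependent Spatial Motion}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} A short proof is given of the theorem of Dawson and Li
that realizes a superprocess with dependent spatial motion and
interactive immigration as a diffusion, namely the pathwise unique
solution of an equation driven by Poisson measures of excursions. The
proof rests on It\^o's formula for finitely many atoms and on one
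$L^1$-contraction. It uses no result about superprocesses.

\section{Introduction}

Write $M(\R)$ for the finite Borel measures on the line with the weak
topology, $\|\cdot\|$ for the total variation norm and $\<f,\nu\>$ for
$\int f\,d\nu$. Functions in $C(\R)$ are bounded and continuous, and those
in $C^2(\R)$ also have two bounded continuous derivatives. Fix a constant
$\sigma>0$, a $\sigma$-finite Borel measure $m$ on $\R$ and a continuously
differentiable function $h$ with $h,h'\in L^2(\R)$. Put
$\rho(x)=\int h(y-x)h(y)\,dy$. Let $q\ge0$ be a Borel function on
$M(\R)\times\R$ for which there are constants $K$ and $K_R$, $R>0$, with
\begin{align}
\<q(\nu,\cdot),m\>&\le K(1+\|\nu\|),\label{growth}\\
\<|q(\nu,\cdot)-q(\nu',\cdot)|,m\>&\le K_R\|\nu-\nu'\|
\qquad\text{if }\|\nu\|,\|\nu'\|\le R.\label{lip}
\end{align}
A continuous process $\{Y_t:t\ge0\}$ in $M(\R)$ with $Y_0=\mu$ is a
{\it superprocess with dependent spatial motion} (SDSM) {\it and
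interactive immigration} if, for every $\phi\in C^2(\R)$,
\begin{equation}\label{mp}
M_t(\phi)=\<\phi,Y_t\>-\<\phi,\mu\>
-\frac{\rho(0)}2\int_0^t\<\phi'',Y_s\>\,ds
-\int_0^t\<\phi\,q(Y_s,\cdot),m\>\,ds
\end{equation}
is a martingale with
\begin{equation}\label{qv}
\<M(\phi)\>_t=\int_0^t\Gamma_\phi(Y_s)\,ds,\qquad
\Gamma_\phi(\nu)=\sigma\<\phi^2,\nu\>
+\int_\R\<h(z-\cdot)\phi',\nu\>^2dz.
\end{equation}
The last integral equals
$\iint\rho(x-y)\phi'(x)\phi'(y)\,\nu(dx)\nu(dy)$. Hence $\Gamma_\phi$ is
continuous in total variation and
$\Gamma_\phi(\nu)\le C_\phi(\|\nu\|+\|\nu\|^2)$.

Dawson and Li \cite{DL03} obtained such a process as a diffusion in the
following way. Let $\Q$ be the excursion law of Feller's branching
diffusion on the path space $W_0$; both are recalled in Section~2. On a
complete probability space take three independent objects: a white noise
$W(ds,dy)$ on $[0,\infty)\times\R$, a Poisson random measure $N_0$ on
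$\R\times W_0$ with intensity $\mu(da)\Q(dw)$, and a Poisson random measure
$N$ on $(0,\infty)\times\R\times(0,\infty)\times W_0$ with intensity
$ds\,m(da)\,du\,\Q(dw)$. Let $x(r,a,\cdot)$ solve
\begin{equation}\label{flow}
x(t)=a+\int_r^t\!\int_\R h(y-x(s))\,W(ds,dy),\qquad t\ge r,
\end{equation}
and consider, for $t>0$, the equation
\begin{equation}\label{eq}
\begin{split}
Y_t={}&\int_\R\int_{W_0}w(t)\,\delta_{x(0,a,t)}\,N_0(da,dw)\\
&+\int_0^t\!\int_\R\int_0^{q(Y_s,a)}\!\!\int_{W_0}
w(t-s)\,\delta_{x(s,a,t)}\,N(ds,da,du,dw).
\end{split}
\end{equation}
Their main theorem \cite[Theorem~5.3]{DL03} says that, for every
$\mu\in M(\R)$, this equation has a pathwise unique continuous solution,
which with $Y_0=\mu$ is a diffusion satisfying (\ref{mp}) and (\ref{qv}).
The purpose of this paper is to give a simpler proof under the same
hypotheses. The precise statement is Theorem~\ref{main}.

Sums of excursions were used to build diffusions with immigration by Pitman
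and Yor \cite{PY82}. Equations like (\ref{eq}), and their solution by
iteration, are due to Shiga \cite{S90} when there is no motion and to Fu
and Li \cite{FL04} when the motions are independent. The proof in
\cite{DL03} treats in turn no immigration, deterministic rates, step rates,
predictable rates and interactive rates, with atomic initial states before
general ones. Along the way it uses the well-posedness and the Feller
property of the SDSM \cite{DLW01,W98}, the Pitman--Yor theorem on the total
mass, and the generators of approximating jump processes. For the last two
stages it refers to \cite{FL04,S90}. Li and Xiong \cite{LX07} write out the
iteration and extend the theorem to tempered measures, but they start from
the result of \cite{DL03} on predictable rates. Li \cite{L19} treats
one-dimensional processes with jumps and non-Lipschitz rates, again passing
through deterministic and predictable rates.

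Our proof has two stages and needs none of these results. Section~2 states
the classical tools. In Section~3 we take an arbitrary predictable rate and
an arbitrary initial state at once. Each excursion is ignored until a
dyadic time shortly after its birth. Finitely many atoms remain, It\^o's
formula applies to them, and the mass they bring in obeys a law of large
numbers. One monotone limit then gives both path continuity and the
martingale problem. We also observe that the {\it input} of (\ref{eq}) has
a law depending continuously on $\mu$, whatever $q$ may be. The input can
therefore be restarted at a stopping time by the usual argument for Feller
processes. In Section~4 we solve (\ref{eq}) by a contraction on rates.
Starting that contraction from a rate switched off at a stopping time gives
uniqueness and the strong Markov property together.

Several ingredients are borrowed. The marking argument, the It\^o
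computation for atoms and the removal of initial pieces of excursions
appear in \cite{DL03}. The first moment estimate behind the contraction is
that of \cite{S90,FL04,LX07}, and \cite{LX07} also controls an increasing
approximation through the brackets of its differences. Spaces of integrable
predictable rates are used in \cite{L19}, and iteration on intensities is
familiar from Br\'emaud and Massouli\'e \cite{BM96}. Computing Laplace
functionals conditionally on $W$ is the method of Li, Wang and Xiong
\cite{LWX04,LWX05}. What is new, as far as we know, is the shorter route
described above.

\section{Excursions and the flow}

A {\it Feller diffusion} is a solution of $d\xi=\sqrt{\sigma\xi}\,dB$. Its
law $\P_y$ from $y\ge0$ satisfies
$\P_y[e^{-\lambda\xi(t)}]=e^{-yv_t(\lambda)}$, where
$v_t(\lambda)=\lambda/(1+\sigma t\lambda/2)$. The space $W_0$ consists of
the continuous paths that are positive on a non-empty interval $(0,\tau_0)$
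and zero elsewhere, negative times included. The {\it excursion law} $\Q$
is the $\sigma$-finite measure on $W_0$ under which $\{w(t):t>0\}$ is
Markov with the transition function of the Feller diffusion and $w(t)$ has
density $4(\sigma t)^{-2}e^{-2y/\sigma t}$ on $(0,\infty)$; see
\cite{PY82}. Thus, for $t>0$,
\begin{equation}\label{mom}
\Q\{w(t)>0\}=\frac2{\sigma t},\quad \Q[w(t)]=1,\quad
\Q[w(t)^2]=\sigma t,\quad \Q[1-e^{-\lambda w(t)}]=v_t(\lambda).
\end{equation}
For $0<t_1<\dots<t_k$ and $\lambda_i\ge0$ the Markov property gives
\begin{equation}\label{V}
\Q\big[1-e^{-\sum_i\lambda_iw(t_i)}\big]=V(\lambda_1,\dots,\lambda_k),
\qquad
\P_y\big[e^{-\sum_i\lambda_i\xi(t_i)}\big]
=e^{-yV(\lambda_1,\dots,\lambda_k)},
\end{equation}
with the same continuous function
$V=v_{t_1}(\lambda_1+v_{t_2-t_1}(\lambda_2+\cdots))\le\sum_i\lambda_i$ in
both formulas.

The coefficient of (\ref{flow}) is Lipschitz, since
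$\|h(\cdot-a)-h(\cdot-b)\|_2\le\|h'\|_2|a-b|$. By Kunita
\cite[Theorem~4.5.1]{K90}, its solutions have a version that is continuous
in $(s,a,t)$ and satisfies
\begin{equation}\label{comp}
x(s,a,s)=a,\qquad x(s,a,t)=x(r,x(s,a,r),t),\qquad s\le r\le t.
\end{equation}
We use this version. By independence and Fubini's theorem, any other
jointly measurable family of solutions a.s.\ gives the same paths at all
points of $N_0$ and $N$. Let $\theta_rW$ and $\theta_rN$ be the parts of
$W$ and $N$ after time $r$, shifted back by $r$. Then
$\theta_rx(s,a,t):=x(r+s,a,r+t)$ is the flow driven by $\theta_rW$.

Regard each point $(a,w)$ of $N_0$ as a point $(s,a,u,w)$ with $s=u=0$. Let
$\bar N$ be the Poisson measure obtained by adding these points to $N$, and
let $\bar n$ be its intensity. The {\it past at time $r$} of a point with
$s<r$ is $(s,a,u,w(\cdot\wedge(r-s)))$, and its {\it continuation} is the
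path $w(r-s+\cdot)$ on $[0,\infty)$. Let $\G_r$ be generated by the null
sets, the noise $W$ up to time $r$ and the point measure of the pasts at
time $r$. This is the filtration of \cite{DL03}, where it is described by
counts of rectangles. Stopping times always refer to $(\G_{t+})$. As in
\cite{LX07}, solutions are adapted: a {\it solution} of (\ref{eq}) is a
continuous $(\G_t)$-adapted process $\{Y_t:t>0\}$ in $M(\R)$ that satisfies
the equation a.s.\ for each $t>0$.

Let $\cH_t\supset\G_t$ be generated by the null sets, all of $W$ and $N_0$,
and the points of $N$ with $s\le t$. Then $N$ is an $(\cH_t)$-Poisson
measure. Suppose that a random function $f(s,a,u,w)\ge0$ is
$(\cH_t)$-predictable for $s>0$, and that for $s=u=0$ it is a measurable
function of $(a,w,W)$. The standard formulas for Poisson integrals
\cite[Sections~II.3 and~II.5]{IW89} give
\begin{align}
&\E\,\bar N(f)=\E\,\bar n(f),\label{P1}\\
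&\E\,[\bar N(f)-\bar n(f)]^2=\E\,\bar n(f^2)
&&\text{if }\E\,\bar n(f+f^2)<\infty,\label{P2}\\
&\E\exp\{\bar n(1-e^{-f})-\bar N(f)\}\le1
&&\text{if }\E\,\bar n(f)<\infty.\label{P3}
\end{align}
Here one treats $N$ given $\cH_0$, and then $N_0$ given $W$. Inequality
(\ref{P3}) is the supermartingale property of the stochastic exponential of
the compensated integral of $e^{-f}-1$.

\begin{lemma}\label{mark}
Fix $r>0$ and label the points with $s<r$ by their pasts at time $r$. Given
$\G_r$, their continuations, $\theta_rW$ and $\theta_rN$ are all
independent. Each continuation has law $\P_{w(r-s)}$, and
$(\theta_rW,\theta_rN)$ has the law of $(W,N)$.
\end{lemma}

\begin{proof}
The pasts form a Poisson measure with a diffuse $\sigma$-finite intensity
$\alpha$, so they are a.s.\ distinct. By the Markov property of $\Q$, the
pairs (past, continuation) form a Poisson measure with intensity
$\alpha\otimes\P_{w(r-s)}$. The marking theorem \cite[Theorem~5.6]{LP17}
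says that a Poisson measure with this intensity is also obtained by
attaching to the pasts independent marks with laws $\P_{w(r-s)}$. This
identifies the conditional law of the continuations. The rest follows from
the independence of $W$ and $\bar N$ and of their restrictions to disjoint
time intervals.
\end{proof}

\section{SDSM with predictable immigration}

Let $g=g_s(a)\ge0$, $s>0$, be $(\G_t)$-predictable, jointly with the
parameter $a$. A point of $\bar N$ is {\it selected} if $s=0$ or
$u\le g_s(a)$. Writing $\sum^g$ for summation over the selected points, we
set
\begin{equation}\label{Yg}
Y^g_0=\mu,\qquad Y^g_t=\sum\nolimits^g w(t-s)\,\delta_{x(s,a,t)},\quad t>0.
\end{equation}
Whether a point born before time $r$ is selected is determined by $\G_r$,
and so are its mass and position at that time. Hence $Y^g$ is adapted. Its
path on $[0,t]$ involves $g$ only on $(0,t]$. We call $g$ a {\it rate} if
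$\int_0^t\<g_s,m\>\,ds<\infty$ a.s.\ for every $t$.

\begin{theorem}\label{pred}
If $g$ is a rate, then $Y=Y^g$ is a.s.\ a continuous path from $[0,\infty)$
to $M(\R)$. For $\phi\in C^2(\R)$, the process {\rm(\ref{mp})} with $g_s$
in place of $q(Y_s,\cdot)$ is a continuous local $(\G_t)$-martingale with
quadratic variation {\rm(\ref{qv})}.
\end{theorem}

\begin{proof}
Put $\Lambda(ds,da)=\delta_0(ds)\mu(da)+g_s(a)\,ds\,m(da)$. By switching
$g$ off when $\int_0^t\<g_s,m\>\,ds$ reaches a given level, we may assume
that the total mass of $\Lambda$ is bounded by a constant $c$. By
(\ref{mom}) and (\ref{P1}), for each $\varepsilon>0$ only finitely many
selected points have $w(\varepsilon)>0$. By (\ref{mom}) and (\ref{P2}),
\begin{equation}\label{L2}
\E\|Y_t\|^2\le2c^2+2\sigma ct.
\end{equation}
Admit a point born at time $s$ at the dyadic time
$s_n=2^{-n}(\lceil2^ns\rceil+1)$. Then $2^{-n}\le s_n-s\le2^{1-n}$ and
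$s_n\downarrow s$. For $\phi\in C^2(\R)$ define
\[
Z^n_t=\sum\nolimits^g1_{\{s_n\le t\}}\,w(t-s)\,\delta_{x(s,a,t)},\qquad
I^n_t=\sum\nolimits^g1_{\{s_n\le t\}}\,w(s_n-s)\,\phi(x(s,a,s_n)).
\]
Only the finitely many selected points with $w(2^{-n})>0$ contribute to
these sums, and $Z^n_t\uparrow Y_t$ for all $t>0$.

{\it Step 1: It\^o's formula.} On an interval $[r,r+2^{-n})$ of the dyadic
grid, $Z^n_t=\sum_j\xi_j(t)\delta_{x_j(t)}$ is a sum over a finite set of
points determined by $\G_r$. It vanishes if $r=0$. Otherwise, use
(\ref{comp}) and apply Lemma~\ref{mark} at the times $t\ge r$. This shows
that, given $\G_r$, the masses $\xi_j$ and positions $x_j$ are continuous
$(\G_t)$-martingales with
\[
d\<\xi_j,\xi_k\>=1_{\{j=k\}}\sigma\xi_j\,dt,\qquad
d\<x_j,x_k\>=\rho(x_j-x_k)\,dt,\qquad d\<\xi_j,x_k\>=0.
\]
Apply It\^o's formula to $\sum_j\xi_j\phi(x_j)$ on each interval and add
the jumps at the grid times, which make up $I^n$. The result is
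\begin{equation}\label{ito}
\<\phi,Z^n_t\>=I^n_t+\frac{\rho(0)}2\int_0^t\<\phi'',Z^n_s\>\,ds+M^n_t,
\end{equation}
where $M^n_0=0$ and $dM^n=\sum_j[\phi(x_j)\,d\xi_j+\xi_j\phi'(x_j)\,dx_j]$.
Thus $M^n$ is a continuous local martingale with
$\<M^n\>_t=\int_0^t\Gamma_\phi(Z^n_s)\,ds$. By (\ref{L2}) it is a
square-integrable martingale.

{\it Step 2: convergence of $M^n$.} For $l>n$, the difference $Z^l-Z^n$ is
a finite sum of the same kind on each interval of the finer grid. Therefore
\[
\E\<M^l-M^n\>_t=\E\int_0^t\Gamma_\phi(Z^l_s-Z^n_s)\,ds
\le C_\phi\,\E\int_0^t\big(\|Y_s-Z^n_s\|+\|Y_s-Z^n_s\|^2\big)\,ds.
\]
The right side tends to $0$ by (\ref{L2}) and dominated convergence. By
Doob's inequality $M^n$ converges, locally uniformly in $L^2$, to a
continuous martingale $M$, and
$\<M\>_t=\lim_n\<M^n\>_t=\int_0^t\Gamma_\phi(Y_s)\,ds$. Along a subsequence
the locally uniform convergence holds a.s.

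{\it Step 3: convergence of $I^n$.} Fix $t>0$ and put
$J^n_t=\int1_{\{s_n\le t\}}\phi(x(s,a,s_n))\,\Lambda(ds,da)$. By
(\ref{mom}) and (\ref{P2}),
\[
\E(I^n_t-J^n_t)^2\le2^{1-n}\sigma c\,\sup\phi^2.
\]
This is summable, so $I^n_t-J^n_t\to0$ a.s. Since $x(s,a,s_n)\to a$,
bounded convergence in $J^n_t$ gives
\begin{equation}\label{lln}
I^n_t\to\<\phi,\mu\>+\int_0^t\<\phi g_s,m\>\,ds\qquad\text{a.s.}
\end{equation}
If $\phi\ge0$, the left side is non-decreasing in $t$ and the limit is
continuous. Convergence at rational times then implies that a.s.\
(\ref{lln}) holds for all $t>0$ simultaneously. By linearity the same is
true for every $\phi$.

Now pass to the limit in (\ref{ito}) along the subsequence. For $\phi=1$
the integral is absent, and we find that a.s.\ $\|Y_t\|$ is finite for all
$t$ and locally bounded. For general $\phi$, dominated convergence then
gives, a.s.\ for all $t>0$,
\[
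\<\phi,Y_t\>=\<\phi,\mu\>+\int_0^t\<\phi g_s,m\>\,ds
+\frac{\rho(0)}2\int_0^t\<\phi'',Y_s\>\,ds+M_t.
\]
The right side is continuous on $[0,\infty)$ and equals $\<\phi,\mu\>$ at
$t=0$. As $C^2(\R)$ contains a countable convergence-determining family,
$Y$ is a.s.\ continuous.
\end{proof}

\begin{lemma}\label{L1}
If two rates $g$ and $g'$ coincide on $(0,\tau]$ for a bounded stopping
time $\tau\ge0$, then
\[
\E\|Y^g_{\tau+t}-Y^{g'}_{\tau+t}\|
\le\E\int_\tau^{\tau+t}\<|g_s-g'_s|,m\>\,ds,\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
The norm is at most $\bar N(f)$, where $f$ is $1_{\{s>\tau\}}w(\tau+t-s)$
times the indicator that $u$ lies between $g_s(a)$ and $g'_s(a)$. This
function is predictable, so (\ref{P1}) and (\ref{mom}) apply.
\end{proof}

The next lemma is needed only because a solution of (\ref{eq}) is not
assumed to be bounded near $t=0$.

\begin{lemma}\label{nec}
If $g\ge0$ is predictable and $\|Y^g_t\|<\infty$ a.s.\ for each $t>0$, then
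$g$ is a rate.
\end{lemma}

\begin{proof}
Take sets $E_k\uparrow\R$ with $m(E_k)<\infty$ and put
$g^k_s=(g_s\wedge k)1_{E_k}$. Apply (\ref{P3}) to
$\bar N(f)=\|Y^{g^k}_t\|\le\|Y^g_t\|$. Since $v_{t-s}(1)\ge v_t(1)>0$, we
get
\[
\E\exp\Big\{v_t(1)\int_0^t\<g^k_s,m\>\,ds-\|Y^g_t\|\Big\}\le1.
\]
The claim follows by monotone convergence as $k\to\infty$.
\end{proof}

We next restart the input of (\ref{eq}). Fix a rate $g$ and write $Y=Y^g$.
For $r\ge0$ put
\[
X^r_0=Y_r,\qquad
X^r_t=\sum\nolimits^g1_{\{s\le r\}}\,w(r+t-s)\,\delta_{x(s,a,r+t)},
\quad t>0,
\]
and $\Xi^r=(X^r,\theta_rx,\theta_rN)$. For a bounded stopping time $\tau$
we have $X^\tau_t=Y^{g1_{(0,\tau]}}_{\tau+t}$, which is a.s.\ continuous in
$t$ by Theorem~\ref{pred}. Fix sets $B_k$ of finite
$m(da)\,du\,\Q(dw)$-measure that increase to the whole space. We regard
$\Xi^\tau$ as a random element of the space of triples $(X,x,N)$ in which
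$X$ and $x$ are continuous and $N$ is a point measure finite on every
$(0,k]\times B_k$. The $\sigma$-algebra of this space is generated by the
coordinates $X_t$, $x(s,a,t)$ and $N((0,t]\times B)$, where $B$ is a Borel
subset of some $B_k$.

The process $X^0$ is the first term of (\ref{eq}), so $\Xi^0$ does not
depend on $g$. Denote its law by $\Pi_\mu$.

\begin{theorem}\label{restart}
The family $\{\Pi_\mu:\mu\in M(\R)\}$ is a Borel kernel. For every bounded
stopping time $\tau$, the conditional law of $\Xi^\tau$ given $\G_{\tau+}$
is $\Pi_{Y_\tau}$.
\end{theorem}

\begin{proof}
By the monotone class theorem it is enough to consider the functions
\[
F(X,x,N)=H(x,N)\exp\Big\{-\sum_{i=1}^k\<f_i,X_{t_i}\>\Big\},
\]
where $0<t_1<\dots<t_k$, $0\le f_i\in C(\R)$, and $H$ is a bounded
continuous function of finitely many coordinates. With $V$ as in (\ref{V})
put
\[
U_x(b)=V\big(f_1(x(0,b,t_1)),\dots,f_k(x(0,b,t_k))\big),
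\]
a bounded continuous function of $b$. Condition on $(W,N)$. The Laplace
functional of $N_0$ and the first formula in (\ref{V}) give
\[
\Pi_\mu[F]=\E\big[H(x,N)\,e^{-\<U_x,\mu\>}\big].
\]
In particular $\mu\mapsto\Pi_\mu[F]$ is continuous.

For a fixed $r>0$ write $Y_r=\sum_jy_j\delta_{b_j}$, with one term for each
selected point born before $r$. A.s.\ no point is born at time $r$, so
(\ref{comp}) gives $X^r_t=\sum_j\xi_j(t)\delta_{\theta_rx(0,b_j,t)}$, where
the $\xi_j$ are the continuations. By Lemma~\ref{mark} and the second
formula in (\ref{V}),
\[
\E[F(\Xi^r)\,|\,\G_r]
=\E\Big[H(\theta_rx,\theta_rN)\prod_je^{-y_jU_{\theta_rx}(b_j)}
\,\Big|\,\G_r\Big]=\Pi_{Y_r}[F].
\]
Let $A\in\G_{\tau+}$ and $\tau_n=2^{-n}(\lfloor2^n\tau\rfloor+1)$. Since
$A\cap\{\tau_n=r\}\in\G_r$, summing over $r$ yields
\[
\E\big[1_AF(\Xi^{\tau_n})\big]=\E\big[1_A\Pi_{Y_{\tau_n}}[F]\big].
\]
The map $r\mapsto\Pi_{Y_r}[F]$ is continuous. The map $r\mapsto F(\Xi^r)$
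is right continuous. This is clear for the factor $H$, and for bounded $r$
the sums $X^r_{t_i}$ involve only finitely many points, all with
$w(t_1)>0$. Letting $n\to\infty$ completes the proof.
\end{proof}

\section{SDSM with interactive immigration}

Let $Y$ be a solution of (\ref{eq}). Then $g_s=q(Y_s,\cdot)$ is
predictable, and it is a rate by Lemma~\ref{nec}. By Theorem~\ref{pred},
$Y$ is indistinguishable from $Y^g$ and so extends continuously to
$Y_0=\mu$. Thus the solutions are exactly the processes $Y^g$, where $g$ is
a rate fixed by the map
\[
(Tg)_s=q(Y^g_s,\cdot).
\]
We shall prove the strong Markov property in the form
\begin{equation}\label{smp}
\E[F(Y_{\tau+t})\,|\,\G_{\tau+}]=P_tF(Y_\tau),\qquad t\ge0,
\end{equation}
for finite stopping times $\tau$ and bounded Borel functions $F$. Here
$P_t(\nu,\cdot)$ is the law at time $t$ of the solution started from $\nu$.
It suffices to treat bounded continuous $F$ and bounded $\tau$, since a
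finite $\tau$ agrees with $\tau\wedge k$ on $\{\tau<k\}$. For constant
$\tau$, (\ref{smp}) gives the Chapman--Kolmogorov equation.

\begin{lemma}\label{global}
Suppose that, for some $L>0$ and all $\nu,\nu'\in M(\R)$,
\[
\<q(\nu,\cdot),m\>\le L,\qquad
\<|q(\nu,\cdot)-q(\nu',\cdot)|,m\>\le L\|\nu-\nu'\|.
\]
Then {\rm(\ref{eq})} has a solution $Y$ with the following properties.

{\rm(i)} If $g'$ is a rate and $Tg'=g'$ on $(0,\tau]$ for a stopping time
$\tau\le\infty$, then a.s.\ $Y^{g'}=Y$ up to time $\tau$.

{\rm(ii)} Each $P_t$ is a Borel kernel, and {\rm(\ref{smp})} holds.
\end{lemma}

\begin{proof}
The predictable functions $g\ge0$ with finite norm
\[
|g|_*=\E\int_0^\infty e^{-2Ls}\<|g_s|,m\>\,ds
\]
are rates, and they form the positive cone of an $L^1$-space. The map $T$
sends this cone into itself. By Lemma~\ref{L1} with $\tau=0$,
\[
|Tg-Tg'|_*\le L\int_0^\infty e^{-2Lt}\,
\E\int_0^t\<|g_s-g'_s|,m\>\,ds\,dt=\tfrac12|g-g'|_*.
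\]
So $T$ has a fixed point $g$, to which its iterates converge from any
starting point in the cone. Rates that agree almost everywhere give
indistinguishable processes, by Lemma~\ref{L1} and continuity. We may
therefore take $g=Tg$ exactly, and $Y=Y^g$ is a solution.

(i) Start the iteration from $g^0=g'1_{(0,\tau]}$, which lies in the cone
because $\<g^0_s,m\>\le L$, and put $g^{n+1}=Tg^n$. If $g^n=g'$ on
$(0,\tau]$, then $Y^{g^n}=Y^{g'}$ up to time $\tau$, and hence
$g^{n+1}=Tg'=g'$ on $(0,\tau]$. Thus all the iterates agree with $g'$ on
$(0,\tau]$. Their limit $g$ does so almost everywhere, which proves (i).

(ii) Let $\tau$ be bounded and use the same sequence $g^n$ with $g'=g$. By
Lemma~\ref{L1},
\begin{equation}\label{conv}
\E\|Y^{g^n}_{\tau+t}-Y_{\tau+t}\|\to0.
\end{equation}
On the space of triples $(X,x,N)$ define $\Psi^0_t=X_t$ and
\[
\Psi^{n+1}_t=X_t+\int_0^t\!\int_\R\int_0^{q(\Psi^n_s,a)}\!\!\int_{W_0}
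w(t-s)\,\delta_{x(s,a,t)}\,N(ds,da,du,dw),
\]
replacing an infinite measure by $0$. These maps are jointly measurable in
$t$ and the triple, and they depend on neither $\mu$ nor $\tau$. Separate
the points in (\ref{Yg}) born up to time $\tau$ from those born later.
Induction on $n$ then shows that a.s.\
$Y^{g^n}_{\tau+t}=\Psi^n_t(\Xi^\tau)$ for all $t$. By
Theorem~\ref{restart}, for bounded continuous $F$,
\begin{equation}\label{smpn}
\E[F(Y^{g^n}_{\tau+t})\,|\,\G_{\tau+}]=\Pi_{Y_\tau}[F(\Psi^n_t)].
\end{equation}
Taking $\tau=0$ and an arbitrary initial state $\nu$ in (\ref{conv}), we
see that $\Pi_\nu[F(\Psi^n_t)]\to P_tF(\nu)$ for every $\nu$. So $P_tF$ is
a Borel function of $\nu$ alone, and (\ref{smp}) follows by letting
$n\to\infty$ in (\ref{smpn}).
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(\ref{growth})} and {\rm(\ref{lip})}, and let $\mu\in M(\R)$.
Then {\rm(\ref{eq})} has a solution, unique up to indistinguishability.
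With $Y_0=\mu$ it is a diffusion: its paths are continuous on $[0,\infty)$,
and {\rm(\ref{smp})} holds with a Borel transition function $(P_t)$. For
every $\phi\in C^2(\R)$, the process {\rm(\ref{mp})} is a continuous
square-integrable $(\G_t)$-martingale with quadratic variation
{\rm(\ref{qv})}.
\end{theorem}

\begin{proof}
For integers $R\ge1$ let $\pi_R\nu=R\nu/(R\vee\|\nu\|)$ and
$q_R(\nu,a)=q(\pi_R\nu,a)$. The radial retraction $\pi_R$ is Borel and
$2$-Lipschitz for $\|\cdot\|$. Hence $q_R$ satisfies the hypotheses of
Lemma~\ref{global}, as well as (\ref{growth}) with the same $K$. Let
$Y^{(R)}$ and $P^{(R)}_t$ be the corresponding solution and kernels, and
put $\zeta_R=\inf\{t\ge0:\|Y^{(R)}_t\|\ge R\}$.

Let $Y'$ be a solution for any coefficient that agrees with $q$ on
$\{\|\nu\|\le R\}$. By Lemma~\ref{global}(i), $Y'=Y^{(R)}$ up to the first
time at which $\|Y'\|\ge R$. That time must then be $\zeta_R$, so
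\begin{equation}\label{loc}
Y'=Y^{(R)}\quad\text{up to time }\zeta_R.
\end{equation}
In particular $Y^{(R+1)}=Y^{(R)}$ up to time $\zeta_R$, and $\zeta_R$ is
non-decreasing in $R$.

By Theorem~\ref{pred} with $\phi=1$, the total mass $z_t=\|Y^{(R)}_t\|$ has
drift at most $K(1+z_t)$ and quadratic variation $\sigma z_t\,dt$. By
It\^o's formula, $e^{-(2K+\sigma)t}(1+z_t)^2$ is a non-negative local
supermartingale. Therefore
\begin{equation}\label{bound}
\E\big(1+\|Y^{(R)}_{t\wedge\zeta_R}\|\big)^2
\le e^{(2K+\sigma)t}(1+\|\mu\|)^2.
\end{equation}
It follows that $\P\{\zeta_R\le t\}=O(R^{-2})$, so $\zeta_R\uparrow\infty$
a.s. Setting $Y=Y^{(R)}$ up to time $\zeta_R$ defines a solution of
(\ref{eq}) that is continuous on $[0,\infty)$. By (\ref{loc}) there is no
other solution.

By Fatou's lemma, the bound (\ref{bound}) also holds for
$\E(1+\|Y_t\|)^2$. The local martingales given by Theorem~\ref{pred} thus
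have integrable quadratic variations, and so they are square-integrable
martingales.

Finally, $Y^{(R)}$ a.s.\ coincides with $Y$ on any bounded interval once
$R$ is large. Since this holds for every initial state,
$P^{(R)}_tF\to P_tF$ boundedly and pointwise. Hence $P_t$ is a Borel
kernel, and (\ref{smp}) passes from $Y^{(R)}$ to $Y$ by bounded
convergence.
\end{proof}

No modification of the sum (\ref{Yg}) was taken in the proof, so a.s.\ the
solution satisfies (\ref{eq}) for all $t>0$ simultaneously. As in
\cite{DL03}, the uniqueness concerns the stochastic equation. Uniqueness
for the martingale problem (\ref{mp})--(\ref{qv}) is neither used nor
claimed.

\end{document}
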